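# Entropy and universality of topological conjugacy of subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the values of the topological entropy for which conjugacy of subshifts is a universal countable Borel equivalence relation: this happens exactly when the entropy is positive. More generally, no Bernoulli shift of a non-amenable group is weakly Borel reducible to conjugacy on a class of subshifts whose languages have subexponential descriptions. The same holds for one-sided subshifts, which gives a partial answer to a question of Clemens.

## 1. Introduction

Borel reducibility makes it possible to compare the difficulty of classification problems. Among Borel equivalence relations with countable classes there are universal ones, to which all the others reduce. Clemens [3] proved that topological conjugacy of binary subshifts is universal. It is then natural to ask which dynamical restrictions make this classification problem strictly easier.

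Most of the work on this question concerns recurrence or mixing hypotheses. Gao, Jackson and Seward [6] showed that conjugacy of minimal subshifts is not smooth. Li and Peng [11] recently showed that it is hyperfinite on minimal subshifts of finite topological rank. Deka, Kwietniak, Peng and Sabok [4] showed that conjugacy of subshifts with specification is not hyperfinite. The results closest to ours are due to Deka and Kwietniak, as reported in [11]: conjugacy is not universal on minimal subshifts, nor on subshifts with specification. For one-sided subshifts, the problem of determining the complexity goes back to Clemens. Li [10] proved that this relation is not treeable.

We consider instead the basic numerical invariant of a subshift, and assume nothing about recurrence.

**Theorem 1.** *Let $h\in[0,\infty)$. Topological conjugacy of subshifts of entropy $h$ is a universal countable Borel equivalence relation if and only if $h>0$.*

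The case $h>0$ follows quickly from Clemens' theorem, and the content lies in the case $h=0$. In Section 3 we define *small* classes of subshifts. The class of all subshifts of entropy zero is small, and so are several familiar classes containing subshifts of positive entropy.

**Theorem 2.** *Let $\mathcal C$ be a small Borel class of two-sided or of one-sided subshifts. Let a countable non-amenable group act on a standard probability space, preserving the measure, and suppose that the action has a non-trivial Bernoulli factor. Then its orbit equivalence relation is not weakly Borel reducible to conjugacy on $\mathcal C$, even after a null set is discarded.*

In particular, conjugacy on $\mathcal C$ is not weakly universal. This settles the universality part of Clemens' question for one-sided subshifts of entropy zero. We do not settle it for arbitrary one-sided subshifts.

The proof is a counting argument. Most of the conjugacies supplied by a reduction have bounded range. Hence the words of length $O(n)$ of one subshift determine the short words of exponentially many subshifts conjugate to it. These in turn determine exponentially many independent random bits, which is more than a small class can accommodate. The use of independence in Bernoulli shifts as an obstruction to reducibility goes back to Hjorth's theorem on modular actions [8].

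Section 2 collects background material, and Section 3 introduces small classes. In Section 4 we find binary trees inside sets of large measure. The theorems are proved in Section 5, and Section 6 discusses what remains open.

## 2. Preliminaries

### 2.1. Borel equivalence relations

Let $E$ and $F$ be countable Borel equivalence relations on standard Borel spaces $\Omega$ and $\Omega'$. A Borel map $f:\Omega\to\Omega'$ is a *homomorphism* if $x\mathrel Ey$ implies $f(x)\mathrel Ff(y)$. It is a *reduction* if the converse implication also holds.

Following Thomas [14], a *weak Borel reduction* is a countable-to-one Borel homomorphism. Every reduction is a weak reduction. The relation $F$ is *(weakly) universal* if every countable Borel equivalence relation has a (weak) Borel reduction to it.

We use two classical facts [9, Sections 15.A and 18.C].

- (Lusin–Novikov) The domain of a countable-to-one Borel map can be partitioned into countably many Borel sets on which the map is injective.
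- (Lusin–Souslin) An injective Borel map has a Borel image and a Borel inverse.

### 2.2. Subshifts

We identify a positive integer $a$ with the alphabet $\{0,\dots,a-1\}$ and write $\sigma$ for the left shift. A *subshift* is a non-empty closed set $X\subseteq a^{\mathbb Z}$, for some $a$, with $\sigma X=X$. A *one-sided subshift* is a non-empty closed set $X\subseteq a^{\mathbb N}$ with $\sigma X\subseteq X$. Except in the proof of Theorem 1, all our arguments apply to both kinds.

Let $L_m(X)$ be the set of words of length $m$ occurring in $X$. Taking prefixes recovers $L_{m'}(X)$ from $L_m(X)$ for $m'\le m$. The subshifts form a standard Borel space whose $\sigma$-algebra is generated by the countably-valued maps $X\mapsto L_m(X)$. The *entropy*
$$h(X)=\lim_{m\to\infty}\frac1m\log|L_m(X)|$$
is a Borel function of $X$.

A *factor map* is a continuous surjection commuting with $\sigma$, and a *conjugacy* is a bijective factor map. A function $C:r^{r+1}\to r$ is called an *$r$-code*. It sends a word $w$ of length $m+r$ over the alphabet $r$ to the word $C(w)$ of length $m$ given by
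$$C(w)_j=C(w_j,\dots,w_{j+r}).$$

Write $X\to_rY$ if $X$ and $Y$ are over the alphabet $r$ and some $r$-code $C$ satisfies
$$L_m(Y)=\{C(w):w\in L_{m+r}(X)\}\qquad\text{for all }m\ge1. \tag{1}$$
This is a Borel relation. By the Curtis–Hedlund–Lyndon theorem [12, Theorem 6.2.9], if $Y$ is a factor of $X$, then $X\to_rY$ for all sufficiently large $r$.

### 2.3. Bernoulli shifts

The *Bernoulli shift* of a countable group $G$ with base $(K,\kappa)$ is the action on $(K^G,\kappa^G)$ given by $(g\eta)(h)=\eta(g^{-1}h)$. It is *non-trivial* if $\kappa$ is not a point mass. We write $\Omega_G$ for the Bernoulli shift whose base is $2^{\mathbb N}$ with the fair coin measure, and $\mathbb F_d$ for the free group of rank $d$.

**Theorem 3** (Gaboriau–Lyons [5]). *If $G$ is non-amenable, there is an essentially free measure-preserving action of $\mathbb F_2$ on $\Omega_G$ almost all of whose orbits are contained in $G$-orbits.*

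**Theorem 4** (Bowen [2]). *If $G$ is non-amenable, every non-trivial Bernoulli shift of $G$ factors onto every Bernoulli shift of $G$.*

These results are needed only for the full generality of Theorem 2. For Theorem 1 it is enough to consider the action of $\mathbb F_3$ on $\Omega_{\mathbb F_3}$, where neither is used.

## 3. Small classes of subshifts

Call a class $\mathcal C$ of subshifts *small* if for every $c>0$ there are families $\mathcal L_m$, $m\ge1$, of finite sets of words such that:

- $|\mathcal L_m|\le 2^{2^{cm}}$ for all sufficiently large $m$;
- every $X\in\mathcal C$ satisfies $L_m(X)\in\mathcal L_m$ for infinitely many $m$.

The values of $m$ in the second condition may depend on $X$, so no uniform rate is required.

A *minimal forbidden word* of $X$ is a word over the alphabet $L_1(X)$ which does not occur in $X$, although all its proper subwords do. Let $M_X(m)$ be the number of minimal forbidden words of length at most $m$.

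**Lemma 5.** *The following Borel classes are small.*

a. *The class of subshifts of entropy zero.*

b. *The class of subshifts $X$ with $\liminf_m\frac1m\log(1+M_X(m))=0$.*

*Proof.* Fix $c>0$. For (a), let $\mathcal L_m$ consist of all sets of at most $2^{cm/2}$ words of length $m$ over the alphabet $m$. For large $m$,
$$|\mathcal L_m|\le (m^m+1)^{2^{cm/2}}\le 2^{2^{cm}}.$$
If $h(X)=0$, then $L_m(X)\in\mathcal L_m$ for all large $m$.

For (b), consider pairs $(A,F)$ in which $A\subseteq m$ and $F$ is a set of at most $2^{cm/2}$ words over $A$ of length at most $m$. Each pair defines the set of words of length $m$ over $A$ which have no subword in $F$. Let $\mathcal L_m$ be the family of these sets. For large $m$,
$$|\mathcal L_m|\le 2^m\big((m+1)^m+1\big)^{2^{cm/2}}\le2^{2^{cm}}.$$
A word over $L_1(X)$ occurs in $X$ exactly when it contains no minimal forbidden word. So $L_m(X)\in\mathcal L_m$ whenever $L_1(X)\subseteq m$ and $M_X(m)\le 2^{cm/2}$. For $X$ as in (b), this happens infinitely often. ∎

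The class in (b) contains, for example, all $\beta$-shifts and all $S$-gap shifts, since for these $M_X(m)$ grows at most linearly.

## 4. Binary trees in sets of large measure

Let $s_1,s_2,s_3$ be free generators of $\mathbb F_3$, and put $\Sigma=\{s_1^{\pm1},s_2^{\pm1},s_3^{\pm1}\}$. The next lemma is a standard consequence of mass transport, in the spirit of Häggström [7] and Benjamini, Lyons, Peres and Schramm [1]. We include the proof.

**Lemma 6.** *Let $*$ be a measure-preserving Borel action of $\mathbb F_3$ on a standard probability space $(\Omega,\mu)$, and let $A$ be a Borel set with $\mu(A)>5/6$. Then there is a Borel set $A_\infty\subseteq A$ of positive measure such that, for every $\omega\in A_\infty$, at least three elements $s\in\Sigma$ satisfy $s*\omega\in A_\infty$.*

*Proof.* For a Borel set $B$, define
$$d_B(\omega)=|\{s\in\Sigma:s*\omega\in B\}|,\qquad e(B)=\sum_{j=1}^3\mu\{\omega\in B:s_j*\omega\in B\}.$$
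Then $e(A)\ge3(2\mu(A)-1)>2$.

Let $D\subseteq B$ be Borel. If $\omega$ is counted in the $j$-th term of $e(B)$ but not in that of $e(B\setminus D)$, then $\omega\in D$ or $s_j*\omega\in D$. Invariance of $\mu$ therefore gives
$$e(B)-e(B\setminus D)\le\int_Dd_B\,d\mu. \tag{2}$$

Put $A_0=A$, $A_{n+1}=\{\omega\in A_n:d_{A_n}(\omega)\ge3\}$ and $A_\infty=\bigcap_nA_n$. By (2),
$$e(A_n)-e(A_{n+1})\le2\mu(A_n\setminus A_{n+1}).$$
Summing over $n$ yields $e(A_\infty)\ge e(A)-2>0$, so $\mu(A_\infty)>0$. If $\omega\in A_\infty$, then $d_{A_n}(\omega)\ge3$ for every $n$. Since $\Sigma$ is finite and the sets $A_n$ decrease, $d_{A_\infty}(\omega)\ge3$. ∎

## 5. Proofs of the main results

We first prove a statement which involves only factor maps.

**Theorem 7.** *Let a countable non-amenable group $G$ act on $(\Omega,\mu)$ as in Theorem 2. Let $f$ be a countable-to-one Borel map from a conull Borel subset of $\Omega$ to the space of subshifts. Suppose that $f(g\omega)$ is a factor of $f(\omega)$ whenever $g\in G$ and both are defined. Then the image of $f$ is not small.*

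*Proof.* We discard invariant null sets freely. In particular, we may assume that $f$ is defined everywhere.

**Step 1: independent bits and a free action.** By Theorem 4 there is a measure-preserving equivariant map $p:\Omega\to\Omega_G$. For $k\ge1$, let $\pi_k(\omega)\in\{0,1\}^k$ consist of the first $k$ bits of $p(\omega)(1_G)$. Then $\pi_k(g\omega)$ consists of the first $k$ bits of $p(\omega)(g^{-1})$. Thus
$$\text{the random variables }\omega\mapsto\pi_k(g\omega),\ g\in G,\text{ are independent and uniform on }\{0,1\}^k. \tag{3}$$

Since $\mathbb F_3\le\mathbb F_2$, Theorem 3 gives a free measure-preserving action of $\mathbb F_3$ on $\Omega_G$ inside the $G$-orbits. As $G$ acts essentially freely on $\Omega_G$, this action has the form $\gamma*\eta=\alpha(\gamma,\eta)\eta$ for a Borel cocycle $\alpha$ with values in $G$. Set
$$\gamma*\omega=\alpha(\gamma,p(\omega))\,\omega.$$
This defines an action of $\mathbb F_3$ on $\Omega$. It is free because it lifts a free action. It preserves $\mu$ because each $\gamma$ acts by a bijection which agrees piecewise with elements of $G$.

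**Step 2: the constants.** Partition $\Omega$ into Borel sets $B_0,B_1,\dots$ on which $f$ is injective, and let $i(\omega)$ be the index of the set containing $\omega$. Choose $r\ge1$ and a finite set $S\subseteq G$ such that the following hold outside a set of measure less than $1/12$:

(i) $i(\omega)<r$;

(ii) $s*\omega\in S\omega$ for every $s\in\Sigma$;

(iii) $f(\omega)\to_rf(s*\omega)$ for every $s\in\Sigma$.

This is possible because, for each $\omega$, the conditions hold for all sufficiently large $r$ and $S$. Let
$$Q=|S|\cdot r^{\,r^{r+1}}\cdot r$$
be the number of triples consisting of an element of $S$, an $r$-code and an index less than $r$. Fix $k$ with $2^k\ge4Q$.

The Borel map $\omega\mapsto(i(\omega),f(\omega))$ is injective, so $\pi_k$ is a Borel function of it. The $\sigma$-algebras generated by the maps $\omega\mapsto(i(\omega),L_N(f(\omega)))$ increase with $N$, and together they generate the $\sigma$-algebra of $(i,f)$. Since $\pi_k$ takes finitely many values, there are $N$ and a function $D$ such that, outside a set of measure less than $1/12$,

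(iv) $\pi_k(\omega)=D\big(i(\omega),L_N(f(\omega))\big)$.

The order of these choices matters: $N$ depends on $k$, whereas $r$ and $Q$ do not.

Let $A$ be the set on which (i)–(iv) hold. Then $\mu(A)>5/6$. Let $A_\infty\subseteq A$ be given by Lemma 6.

**Step 3: no language is likely.** We claim that for $n\ge1$, $m\ge N+rn$ and every set $L$ of words,
$$\mu\{\omega\in A_\infty:L_m(f(\omega))=L\}\le4^{-2^n}. \tag{4}$$

Let $T$ be the set of non-empty binary strings of length at most $n$, so that $|T|\ge2^n$. For $u\in T$, let $u^-$ be $u$ with its last bit removed.

Fix $\omega\in A_\infty$ with $L_m(f(\omega))=L$, and put $\omega_\varnothing=\omega$. Recursively choose $s_u\in\Sigma$, for $u\in T$, so that
$$\omega_u:=s_u*\omega_{u^-}\in A_\infty.$$
We require that $s_{v0}\ne s_{v1}$ for every string $v$ of length less than $n$, and that both differ from $s_v^{-1}$ when $v$ is non-empty. The defining property of $A_\infty$ allows this. Different strings then give different reduced words of $\mathbb F_3$. Since the action is free, the points $\omega_u$ are distinct.

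For $u\in T$, use (ii) to choose $t_u\in S$ with $\omega_u=t_u\omega_{u^-}$. Use (iii) to choose an $r$-code $C_u$ witnessing $f(\omega_{u^-})\to_rf(\omega_u)$. Put $i_u=i(\omega_u)$, which is less than $r$ by (i). Call
$$R=(t_u,C_u,i_u)_{u\in T}$$
a *record* of $\omega$. There are at most $Q^{|T|}$ possible records.

The record determines elements $g_u\in G$ by $g_\varnothing=1_G$ and $g_u=t_ug_{u^-}$. They satisfy $\omega_u=g_u\omega$, so they are distinct.

Starting from $L$ and applying the codes along the branch leading to $u$, we obtain $L_{m-r|u|}(f(\omega_u))$ by (1). Since $m-r|u|\ge N$, this determines $L_N(f(\omega_u))$. By (iv), this set and $i_u$ determine $\pi_k(\omega_u)$. Hence there are strings $b_u\in\{0,1\}^k$, depending only on $L$ and $R$, such that
$$\pi_k(g_u\omega)=b_u\qquad\text{for all }u\in T.$$

For fixed $L$ and $R$, the set of all $\omega\in\Omega$ satisfying these equations has measure $2^{-k|T|}$, by (3). The set in (4) is covered by at most $Q^{|T|}$ such sets. Its measure is therefore at most
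$$(Q2^{-k})^{|T|}\le4^{-|T|}\le4^{-2^n}.$$
This proves the claim. Notice that no measurable choice of records is needed.

**Step 4: conclusion.** Suppose that the image of $f$ is small, and let $(\mathcal L_m)$ witness this for $c=1/(2r)$. Put $n(m)=\lfloor(m-N)/r\rfloor$. For large $m$ we have $n(m)\ge\max(1,cm)$, so (4) gives
$$\mu\{\omega\in A_\infty:L_m(f(\omega))\in\mathcal L_m\}\le2^{2^{n(m)}}4^{-2^{n(m)}}=2^{-2^{n(m)}}.$$
These bounds are summable in $m$. By the Borel–Cantelli lemma, almost every $\omega\in A_\infty$ satisfies $L_m(f(\omega))\in\mathcal L_m$ for only finitely many $m$. Since $\mu(A_\infty)>0$, this contradicts the choice of $(\mathcal L_m)$. ∎

*Proof of Theorem 2.* A weak Borel reduction to conjugacy on $\mathcal C$, defined on a conull set, would satisfy the hypotheses of Theorem 7. Its image would lie in $\mathcal C$ and hence be small, which is impossible. ∎

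*Proof of Theorem 1.* For $h=0$, apply Lemma 5(a) and Theorem 2 to the action of $\mathbb F_3$ on $\Omega_{\mathbb F_3}$.

Let $h>0$. By Clemens' theorem, it suffices to reduce conjugacy of binary subshifts to conjugacy of subshifts of entropy $h$. Fix $q\ge2$ with $(\log2)/q\le h$.

For a binary subshift $X$, let $X^{(q)}$ consist of all shifts of the sequences obtained from points of $X$ by inserting $q-1$ copies of the symbol $2$ after every symbol. This is a subshift without fixed points, and its entropy is $h(X)/q\le h$.

Let $Y$ be the two-sided $\beta$-shift with $\beta=e^h$, written in an alphabet disjoint from $\{0,1,2\}$. It has a dense orbit, a fixed point and entropy $h$ (see [13]). The Borel map
$$X\longmapsto X^{(q)}\cup Y$$
takes values in the subshifts of entropy $h$ and sends conjugate subshifts to conjugate subshifts.

Conversely, let $\varphi:X_1^{(q)}\cup Y\to X_2^{(q)}\cup Y$ be a conjugacy. The subshift $\varphi(Y)$ has a dense orbit, so it lies in one of the clopen invariant sets $X_2^{(q)}$ and $Y$. It has a fixed point, so it lies in $Y$. The same holds for $\varphi^{-1}(Y)$. Hence $\varphi$ restricts to a conjugacy $X_1^{(q)}\to X_2^{(q)}$.

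For a point $x$ of either of these subshifts, let $\theta(x)\in\mathbb Z/q\mathbb Z$ be the residue of those $j$ for which $x_{-j}\ne2$. Then $\theta$ is continuous and $\theta(\sigma x)=\theta(x)+1$. Let $j(x)\in\{0,\dots,q-1\}$ represent $\theta(\varphi x)-\theta(x)$.

The level sets of $j$ are clopen and shift invariant, and so are their images under $\varphi$. Therefore
$$\psi(x)=\sigma^{-j(x)}\varphi(x)$$
is again a conjugacy, and it preserves $\theta$. The map $\sigma^q$ on $\{x\in X_l^{(q)}:\theta(x)=0\}$ is conjugate to $\sigma$ on $X_l$, for $l=1,2$. Restricting $\psi$ to $\{\theta=0\}$ shows that $X_1$ and $X_2$ are conjugate. ∎

## 6. Concluding remarks

Theorem 7 does not require the block codes to be invertible. Thus Theorem 2 remains true if conjugacy is replaced by the coarser relation which holds when each of two subshifts is a factor of the other.

For one-sided subshifts, Theorem 7 shows that a proof of universality would have to use a class which is not small. In particular, it would have to use subshifts with exponentially many minimal forbidden words. Our argument treats the one-sided and two-sided cases alike, so by Clemens' theorem it cannot decide the following question by itself.

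**Question 1.** Is conjugacy of one-sided subshifts of positive entropy universal?

Since Theorem 2 rules out universality using a condition on languages alone, one may also ask whether a condition on invariant measures can do the same.

**Question 2.** Is conjugacy of uniquely ergodic, not necessarily minimal, subshifts universal?
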